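\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\LX{\mathfrak L(X)}
\def\TT{\mathbb T}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\veps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rotations preserving hypercyclicity]{Which rotations of an orbit preserve hypercyclicity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayart and Costakis proved that a dense orbit of a linear operator stays dense when it is rotated by unimodular numbers with polynomial phases, and they asked which unimodular sequences have this property. We give a necessary and sufficient condition, valid for all operators on all complex topological vector spaces. The sequences satisfying it form a complete coanalytic set, so no Borel condition can replace it. They include all sequences generated by point-distal systems. For each operator satisfying the Frequent Hypercyclicity Criterion, we characterize the sequences which preserve its hypercyclic vectors by an elementary covering property. A second covering property characterizes the subshifts which work for all weakly mixing operators. Finally, on a metrizable space, a given hypercyclic vector is preserved by the generic point of any minimal subshift.
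\end{abstract}

\maketitle

\section{Introduction}

Let $X\neq\{0\}$ be a complex Hausdorff topological vector space and let $\LX$ be the set of continuous linear operators on $X$. A vector $x$ is hypercyclic for $T\in\LX$ when its orbit $\{T^nx;\ n\geq0\}$ is dense, and $HC(T)$ denotes the set of these vectors. Background can be found in the books \cite{BM} and \cite{GP}. We write $\TT$ for the unit circle and $\NN=\{0,1,2,\dots\}$.

A dense linear orbit is hard to destroy. Ansari \cite{A} showed that $HC(T^q)=HC(T)$ for $q\geq1$, and Le\'on-Saavedra and M\"uller \cite{LM} that $HC(\zeta T)=HC(T)$ for $\zeta\in\TT$. Building on a theorem of Shkarin \cite{S}, Bayart and Costakis \cite[Theorem 1.1]{BC} proved that, for any real polynomial $P$, a vector $x$ is hypercyclic if and only if $\{e^{iP(n)}T^nx;\ n\geq0\}$ is dense, if and only if this set is somewhere dense. They also raised the following problem.\medskip

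{\bf Question.} Which sequences $\lambda\in\TT^\NN$ can take the place of $(e^{iP(n)})$?\medskip

We say that $\lambda$ \emph{preserves} $HC(T)$ if $\{\lambda_nT^nx;\ n\geq0\}$ is dense for every $x\in HC(T)$. Let $\sigma$ be the shift on $\TT^\NN$. A \emph{subshift} is a nonempty closed set $\Omega\subset\TT^\NN$ with $\sigma\Omega\subset\Omega$, and $\Omega_\lambda$ is the closure of $\{\sigma^n\lambda;\ n\geq0\}$.

The best previous result known to us is due to Li, Ruan and Yang \cite[Theorem B]{LRY}. They combine Shkarin's theorem with a disjointness theorem of Huang and Ye \cite{HY} to show that $\lambda$ preserves the hypercyclic vectors of every operator on an F-space if the limit points of $(\sigma^n\lambda)$ form a distal system. For chaotic operators they only need this system to be minimal. They also treat non-unimodular weights and many notions of frequent hypercyclicity. Their conditions are sufficient but not necessary. For recurrent vectors, the same authors obtained a complete answer in terms of IP-sets \cite{LRY2}.

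Our main result is a necessary and sufficient condition. Fix once and for all a sequence of polynomials $p_k=\sum_{l=0}^kp_{k,l}t^l$, $k\geq1$, in which every polynomial with coefficients in $\QQ+i\QQ$ occurs infinitely often. Call a sequence of positive integers $\mathbf n=(n_k)_{k\geq0}$ \emph{admissible} if $n_k>n_{k-1}+2k$ for $k\geq1$. With $(e_m)$ the standard basis of the space $c_{00}$ of finitely supported sequences, define $u_m=u_m(\mathbf n)\in c_{00}$ recursively by
\begin{equation}\label{EQTEST}
u_m=\begin{cases}
\displaystyle\sum_{l=0}^kp_{k,l}\,u_{i+l}+2^{-k}e_m&\text{if }m=n_k+i\text{ with }k\geq1,\ 0\leq i\leq k,\\[2mm]
n_me_m&\text{otherwise.}
\end{cases}
\end{equation}
This recursion imitates the Read-type constructions of \cite{DR} and \cite{BM07}.

\begin{theorem}\label{THMMAIN}
Let $\lambda\in\TT^\NN$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $X$, every $T\in\LX$ and every $x\in X$, the vector $x$ is hypercyclic if and only if $\{\lambda_nT^nx;\ n\geq0\}$ is dense, if and only if this set is somewhere dense.
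\item[(ii)] $\lambda$ preserves $HC(T)$ for every operator $T$ on a Fr\'echet space.
\item[(iii)] For every admissible $\mathbf n$ and every $j\in\NN$, there is $m\in\NN$ such that $\|\lambda_mu_m-u_j\|_\infty<1$.
\end{itemize}
Moreover, the sequences with these properties form a complete coanalytic subset of $\TT^\NN$. In particular this set is not Borel.
\end{theorem}

Condition (iii) tests $\lambda$ against a list of explicit models. It does not describe the dynamics of $\lambda$, and we do not obtain such a description for the class of all operators. The last assertion of the theorem shows that any equivalent condition must, like (iii), quantify over an uncountable set. The next three theorems give conditions which can be checked in practice.

A \emph{point-distal system} is a minimal homeomorphism $S$ of a compact metric space $Z$ for which some $z_0\in Z$ satisfies $\inf_{n\in\ZZ}\dist(S^nz_0,S^nz)>0$ for all $z\neq z_0$. We call $\omega\in\TT^\NN$ \emph{locally point-distal} if, for every $\veps>0$, there are a point-distal system $(Z,S)$, a point $z\in Z$, a nonempty open set $O\subset Z$ and $c\in\TT$ such that $|\omega_n-c|\leq\veps$ whenever $S^nz\in O$.

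\begin{theorem}\label{THMPD}
Let $\Omega$ be a subshift whose recurrent points are all locally point-distal. Then every $\lambda\in\Omega$ satisfies the conditions of Theorem \ref{THMMAIN}.
\end{theorem}

This contains the theorem of Bayart and Costakis and, for unimodular sequences, the distal theorem of \cite{LRY}. It also applies to generalized polynomial phases such as $\sqrt2\,n\lfloor\sqrt3\,n\rfloor$ and to the Thue--Morse sequence.

For the usual classes of operators the answer is combinatorial. A \emph{pattern} is a pair $(A,c)$ with $A\subset\NN$ finite and $c\in\TT^A$. Given $H\subset\NN$, it is an \emph{$H$-pattern} if $a'-a\in H$ for all $a<a'$ in $A$. A sequence $\omega$ \emph{$\veps$-avoids} $(A,c)$ if $|\omega_a-c_a|\geq\veps$ for all $a\in A$. A subshift $\Omega$ is \emph{$H$-covered} if, for every $\veps>0$, there is an $H$-pattern which no element of $\Omega$ $\veps$-avoids. We say that $\Omega$ has
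\begin{itemize}
\item the \emph{separated covering property} if it is $(L,\infty)$-covered for every $L\in\NN$;
\item the \emph{thick covering property} if it is $H$-covered for every thick set $H$, that is, every set containing arbitrarily long intervals.
\end{itemize}
The first notion is a version with phases of the property used by Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} to study disjointness from Bernoulli flows.

\begin{theorem}\label{THMSEP}
Let $T$ be an operator on a Fr\'echet space satisfying the Frequent Hypercyclicity Criterion, and let $\lambda\in\TT^\NN$. Then $\lambda$ preserves $HC(T)$ if and only if $\Omega_\lambda$ has the separated covering property.
\end{theorem}

This settles the question for each of the classical operators of Rolewicz, Birkhoff and MacLane. For these operators, every sequence of zero entropy works.

Recall that $T$ is weakly mixing if $T\times T$ is topologically transitive. On a separable Fr\'echet space this is equivalent to the Hypercyclicity Criterion \cite{BP}.

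\begin{theorem}\label{THMTHICK}
Let $\Omega$ be a subshift. The following are equivalent.
\begin{itemize}
\item[(i)] $\Omega$ has the thick covering property.
\item[(ii)] Every $\lambda\in\Omega$ preserves $HC(T)$ for every weakly mixing operator $T$.
\item[(iii)] Every $\lambda\in\Omega$ preserves $HC(T)$ for every weighted backward shift $T$ on $\ell^2$.
\end{itemize}
If $\Omega$ is minimal, it suffices that one $\lambda\in\Omega$ has the property in {\rm(iii)}. Moreover, if a hypercyclic operator $T$ is not weakly mixing, then some subshift with the thick covering property contains a sequence which does not preserve $HC(T)$.
\end{theorem}

Theorems \ref{THMMAIN} and \ref{THMPD} are proved in Section 2. Section 3 transfers the positive results to frequently hypercyclic vectors. Section 4 contains the proofs of Theorems \ref{THMSEP} and \ref{THMTHICK}, together with examples. In Section 5 we use the Borsuk--Ulam theorem to obtain a generic result in an arbitrary minimal subshift.

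\section{Proof of the main results and a further extension of Shkarin's theorem}

\subsection{The strategy}
If $\{\zeta T^nx;\ \zeta\in\TT,\ n\geq0\}$ is somewhere dense, then $x\in HC(T)$. This follows from \cite[Theorem 2.4]{BC} and the Le\'on-Saavedra--M\"uller theorem, see \cite[Section 2.1]{BC}. Hence condition (i) of Theorem \ref{THMMAIN} says exactly that $\lambda$ preserves $HC(T)$ for every $T$.

To prove that (iii) implies (i), we show that every hypercyclic orbit is a linear image of one of the sequences \eqref{EQTEST}, with control of a prescribed neighbourhood of zero. The complexity is computed by coding trees into weighted shifts. Theorem \ref{THMPD} will come from an extension of the following result \cite{S}.

\begin{theorem}[Shkarin]\label{THMSHK}
Let $x\in HC(T)$ and let $g$ generate a dense subgroup of a compact group $G$. Then $\{(T^nx,g^n);\ n\geq0\}$ is dense in $X\times G$.
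\end{theorem}

\begin{theorem}\label{THMDISJ}
Let $x\in HC(T)$, let $(Z,S)$ be a point-distal system and let $z\in Z$. Then $\{(T^nx,S^nz);\ n\geq0\}$ is dense in $X\times Z$.
\end{theorem}

For distal systems and F-spaces, Theorem \ref{THMDISJ} was obtained in \cite{LRY} from \cite[Theorem 2.14]{HY}.

We write $N(U,V)=\{n\in\NN;\ T^nU\cap V\neq\emptyset\}$ and $D_\veps=\{\zeta\in\TT;\ |\zeta-1|\leq\veps\}$. Every nonempty open set $U\subset X$ contains $D_\veps V$ for some $\veps>0$ and some nonempty open set $V$. We also use that a dense subset of $X$ remains dense when finitely many points are removed.

\subsection{Preparatory lemmas}

\begin{lemma}\label{LEMJOIN}
Let $S$ be a continuous map of a compact metric space $Z$. Let $J\subset X\times Z$ be closed and $T\times S$-invariant, and suppose that $J$ meets $HC(T)\times Z$. Then $J$ contains a closed invariant set $C$ which projects onto $X$ and in which every $(y,a)\in C$ with $y\in HC(T)$ has a dense orbit. For any such pair, $a$ is recurrent.
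\end{lemma}

\begin{proof}
Since $Z$ is compact, the projection onto $X$ is a closed map. So a closed invariant set which meets $HC(T)\times Z$ projects onto $X$. The fibres are compact, so Zorn's lemma gives a minimal closed invariant set $C\subset J$ projecting onto $X$. If $(y,a)\in C$ and $y\in HC(T)$, the orbit closure of $(y,a)$ projects onto $X$ and hence equals $C$. The same holds for $(Ty,Sa)$, so $a$ is recurrent.
\end{proof}

For a subshift $\Omega$ and an open set $U\subset X$, the set
\begin{equation}\label{EQJ}
J(\Omega,U)=\{(y,\omega)\in X\times\Omega;\ \omega_nT^ny\notin U\text{ for all }n\geq0\}
\end{equation}
is closed and $T\times\sigma$-invariant. Applying Lemma \ref{LEMJOIN} to it gives the following.

\begin{corollary}\label{CORJOIN}
Suppose that some element of a subshift $\Omega$ does not preserve $HC(T)$. Then some recurrent element of $\Omega$ does not preserve $HC(T)$. Moreover, there is a nonempty open set $U$ such that $J(\Omega,U)$ projects onto $X$.
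\end{corollary}

The next lemma attaches a pattern to a piece of orbit.

\begin{lemma}\label{LEMPAT}
Let $v\in X\setminus\{0\}$ and $\veps>0$. Every sufficiently small open neighbourhood $U$ of $v$ has the following property. For all $y\in X$ and $M\in\NN$, there is an $N(\TT U,\TT U)$-pattern such that any $\omega$ which $\veps$-avoids it satisfies $\omega_nT^ny\notin U$ for $0\leq n\leq M$.
\end{lemma}

\begin{proof}
By compactness of $\TT$, for $U$ small we have $\zeta U\cap U=\emptyset$ whenever $\zeta\in\TT$ and $|\zeta-1|\geq\veps$. Put $A=\{n\leq M;\ T^ny\in\TT U\}$ and, for $n\in A$, choose $c_n\in\TT$ with $c_nT^ny\in U$. This is an $N(\TT U,\TT U)$-pattern. If $n\leq M$ and $\omega_nT^ny\in U$, then $n\in A$ and $\omega_n\overline{c_n}\,U$ meets $U$, so $|\omega_n-c_n|<\veps$.
\end{proof}

We shall need weighted shifts with prescribed return times; see \cite{LLR} for general results of this kind. Given a thick set $H$, let $d(n)$ be the distance from $n$ to $\{0\}\cup(\NN\setminus H)$. The function $d$ is unbounded and $1$-Lipschitz. Let $B_H$ be the backward shift on the Hilbert space with norm $\|y\|^2=\sum_n4^{-d(n)}|y_n|^2$. It is unitarily equivalent to a weighted backward shift on $\ell^2$, and it is hypercyclic by \cite{Sa}. If $V$ is the open ball with centre $e_0$ and radius $1/2$, then
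\begin{equation}\label{EQRET}
N(\TT V,\TT V)\subset H\cup\{0\}.
\end{equation}
Indeed, if $n\geq1$ and both $y$ and $B_H^ny$ lie in $\TT V$, then $2^{-d(n)}|y_n|<1/2<|y_n|$, so $d(n)>0$.

\begin{lemma}\label{LEMSHIFT}
Let $H$ be thick, $\lambda\in\TT^\NN$ and $\veps>0$. Suppose that, for each $H$-pattern, $d$ is unbounded on the set of $n$ such that $\sigma^n\lambda$ $\veps$-avoids that pattern. Then $\lambda$ does not preserve $HC(B_H)$.
\end{lemma}

\begin{proof}
Write $B=B_H$ and let $F$ be the forward shift. Let $U\subset V$ be an open ball centred at $e_0$ as in Lemma \ref{LEMPAT}. Let $(y^k)_{k\geq1}$ be a dense sequence with $y^k$ supported in $[0,k]$. Put $m_0=0$. By \eqref{EQRET}, Lemma \ref{LEMPAT} and the hypothesis, we can choose successively $m_k>m_{k-1}+k$ such that
\begin{equation}\label{EQAVOID}
\lambda_{m_k+i}B^iy^k\notin U\qquad(0\leq i\leq k),
\end{equation}
and with $d(m_k)$ so large that $\|F^{m_k-j}y^k\|\leq2^{-k}$ for $0\leq j\leq m_{k-1}$. Set $x=\sum_kF^{m_k}y^k$. Then $\|B^{m_k}x-y^k\|\leq2^{-k}$, so $x$ is hypercyclic.

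Suppose that $\lambda_nB^nx\in U$. Then $x_n\neq0$, so $n=m_k+i$ for some $k\geq1$ and $0\leq i\leq k$. The vector $B^nx-B^iy^k$ is supported outside $[0,k-i]$. Therefore $\|\lambda_nB^iy^k-e_0\|\leq\|\lambda_nB^nx-e_0\|$, which contradicts \eqref{EQAVOID}.
\end{proof}

\subsection{Proof of Theorem \ref{THMMAIN}: the equivalences}
For admissible $\mathbf n$, the intervals $[n_k,n_k+k]$ are disjoint and $n_k>2k$. So \eqref{EQTEST} is well defined, and $u_m$ depends only on $n_0,\dots,n_m$. The system $(u_m)$ is triangular with nonzero diagonal, hence it is an algebraic basis of $c_{00}$.

Clearly (i) implies (ii). Assume (ii) and fix $\mathbf n$. Let $T$ be the backward shift on the Fr\'echet space $(c_0)^\NN$, let $x=(u_m)_{m\geq0}$, and let $X$ be the closed linear span of the orbit of $x$. For $i\leq k$, the $i$-th coordinate of $T^{n_k}x-p_k(T)x$ is $2^{-k}e_{n_k+i}$. Hence $T^{n_k}x-p_k(T)x\to0$, and the choice of $(p_k)$ shows that $x$ is hypercyclic for $T|_X$. By (ii), each $T^jx$ lies in the closure of $\{\lambda_mT^mx;\ m\geq0\}$. Taking zeroth coordinates gives (iii).

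Now assume (iii). Let $x\in HC(T)$, with $X$ arbitrary, and let $U\subset X$ be open and nonempty. Choose $j$ and a neighbourhood $W$ of $0$ with $T^jx+W\subset U$. Choose balanced neighbourhoods $W_0,W_1,\dots$ of $0$ with $W_0+W_0\subset W$ and $W_{l+1}+W_{l+1}\subset W_l$. Then $W_0+\dots+W_l\subset W$ for every $l$. Since every tail of the orbit of $x$ is dense, there is an admissible $\mathbf n$ such that
\begin{align*}
T^kx&\in n_kW_{2k}&&(k\geq0),\\
T^i\big(T^{n_k}x-p_k(T)x\big)&\in2^{-k}W_{2(k^2+i)+1}&&(k\geq1,\ 0\leq i\leq k).
\end{align*}
Define a linear map $\Phi:c_{00}\to X$ by $\Phi u_m=T^mx$. By \eqref{EQTEST}, we have $\Phi e_m\in W_{2(k^2+i)+1}$ if $m=n_k+i$ with $k\geq1$ and $0\leq i\leq k$, and $\Phi e_m\in W_{2m}$ otherwise. Distinct values of $m$ give distinct indices here. It follows that $\Phi y\in W$ whenever $\|y\|_\infty\leq1$. For the integer $m$ given by (iii), we obtain
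$$\lambda_mT^mx=T^jx+\Phi(\lambda_mu_m-u_j)\in U.$$
This proves (i).

\subsection{Proof of Theorem \ref{THMMAIN}: the complexity}
Let $\mathcal G$ be the set of sequences satisfying (i)--(iii). Its complement is the projection of the closed set of triples $(\lambda,\mathbf n,j)$ such that $\|\lambda_mu_m-u_j\|_\infty\geq1$ for all $m$. So $\mathcal G$ is coanalytic. The trees on $\NN$ with no infinite branch form a complete coanalytic set \cite{K}, and we shall reduce this set continuously to $\mathcal G$.

To each nonempty finite sequence $s$ of integers, of length $|s|$, attach an interval $I_s=[m_s-|s|,m_s+|s|]\subset[1,\infty)$. We choose these intervals pairwise disjoint, with the gaps between consecutive ones tending to infinity. Let $H_s$ be the union of the $I_{s'}$ over the nonempty initial segments $s'$ of $s$. List the patterns with values in $\{-1,1\}$ as $(A_k,c^k)$, $k\geq1$, so that $A_k\subset[0,k]$ and each of them occurs infinitely often. Call $s$ \emph{active} if $(A_{|s|},c^{|s|})$ is an $H_s$-pattern. For a tree $\tau$, put
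$$\lambda^\tau_{m_s+a}=c^{|s|}_a\qquad(s\in\tau\text{ active},\ a\in A_{|s|}),$$
and $\lambda^\tau_n=1$ for all other $n$. Each coordinate depends on at most one node, so $\tau\mapsto\lambda^\tau$ is continuous.

Suppose that $\tau$ has an infinite branch, with nodes $s_k$ of length $k$. The set $H=\bigcup_kI_{s_k}$ is thick. Given an $H$-pattern $(A,c)$, choose signs $c'_a$ with $|c'_a-c_a|\geq1$. There are arbitrarily large $k$ with $(A_k,c^k)=(A,c')$, and $s_k$ is active when such a $k$ is large enough. Then $\sigma^{m_{s_k}}\lambda^\tau$ $1$-avoids $(A,c)$ and $d(m_{s_k})\geq k$. By Lemma \ref{LEMSHIFT}, $\lambda^\tau\notin\mathcal G$.

Conversely, suppose that $\lambda^\tau\notin\mathcal G$. Then $(\lambda^\tau_nT^nx)$ misses a nonempty open set $U$, for some $T$ and some $x\in HC(T)$. On the infinite set $E=\{n;\ T^nx\in U\}$ we have $\lambda^\tau_n\neq1$. So $E$ is contained in the union of the sets $m_s+A_{|s|}$ over the active $s\in\tau$.

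Let $E'\subset E$ be finite. The open set $\bigcap_{a\in E'}T^{-a}U$ contains $x$, so $n+E'\subset E$ for arbitrarily large $n$. Since the gaps tend to infinity, $n+E'$ lies in a single set $m_s+A_{|s|}$ when such an $n$ is large. Thus all positive differences of $E'$ belong to $H_s$ for one $s\in\tau$.

Let $a_0=\min E$. It follows that, for each $a\in E\setminus\{a_0\}$, the integer $a-a_0$ lies in $I_{s(a)}$ for a unique node $s(a)\in\tau$. Taking $E'=\{a_0,a,a'\}$ shows that $s(a)$ and $s(a')$ are initial segments of a common node. The nodes $s(a)$ therefore form a chain, which is infinite because each $I_s$ is finite. So $\tau$ has an infinite branch. \qed

\subsection{Proof of Theorem \ref{THMDISJ}}
Let $\pi:(Z',S')\to(Z,S)$ be a factor map of minimal compact metric systems. It is \emph{almost one-to-one} if the points $a$ with $\pi^{-1}(\pi a)=\{a\}$ are dense. It is \emph{isometric} if there is a continuous $S'\times S'$-invariant function $\rho$ on $\{(a,b);\ \pi a=\pi b\}$ which is a metric on each fibre. By the structure theorem of Veech \cite{V} and Ellis \cite{E}, every point-distal system is a factor of a minimal system built from the one-point system by a countable transfinite sequence of isometric extensions, almost one-to-one extensions and inverse limits. We argue by induction along this tower, a method which goes back to Furstenberg \cite{F}.

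Fix a hypercyclic $T$. Say that a minimal system has property (D) if $(x,z)$ has a dense orbit for every $x\in HC(T)$ and every point $z$ of the system. The one-point system has (D), and (D) passes to factors and to inverse limits. It also passes to almost one-to-one extensions, because every nonempty open subset of $Z'$ then contains the preimage of a nonempty open subset of $Z$.

It remains to treat an isometric extension $\pi:Z'\to Z$ where $Z$ has (D). Let $x\in HC(T)$ and $z'\in Z'$. Apply Lemma \ref{LEMJOIN} to the orbit closure of $(x,z')$. We show that the resulting set $C$ is $X\times Z'$. The image of $C$ in $X\times Z$ is closed and invariant, so it is $X\times Z$ by (D). Hence all the compact sets
$$C(y,z)=\{a\in\pi^{-1}(z);\ (y,a)\in C\}$$
are nonempty. For $m\in\NN$ and $(y,a)\in C$, put
$$\phi_m(y,a)=\min\{\rho(a,b);\ b\in C(T^my,\pi a)\}.$$
This function is lower semicontinuous, since $C$ is closed and $Z'$ is compact. It satisfies $\phi_m(Ty,S'a)\leq\phi_m(y,a)$, since $C$ and $\rho$ are invariant. The points of $C$ lying over $HC(T)$ all have dense orbits in $C$, so $\phi_m$ takes a single value $\ell(m)$ on them.

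Fix $z\in Z$ and put $K_n=C(T^nx,z)$. We have shown that
\begin{equation}\label{EQDIST}
\dist_\rho(a,K_{n+m})=\ell(m)\qquad(n,m\in\NN,\ a\in K_n).
\end{equation}
Choose points $a_n\in K_n$. Given $m,m'\in\NN$, use \eqref{EQDIST} to choose $b\in K_m$ and $b',b''\in K_{m+m'}$ with $\rho(a_0,b)=\ell(m)$, $\rho(b,b')=\ell(m')$ and $\rho(a_0,b'')=\ell(m+m')$. Then
$$\ell(m+m')\leq\rho(a_0,b')\leq\ell(m)+\ell(m'),\qquad\ell(m')\leq\rho(b,b'')\leq\ell(m)+\ell(m+m').$$
If we set $\ell(-m)=\ell(m)$, these inequalities say that $\ell(n-n')$ is an invariant pseudometric on $\ZZ$. It is totally bounded, because $\ell(n-n')\leq\rho(a_n,a_{n'})$ for $n,n'\in\NN$ and the fibre $\pi^{-1}(z)$ is compact. Its Hausdorff completion is thus a compact group, in which the image of $1$ generates a dense subgroup.

By Theorem \ref{THMSHK}, there is a net $(n_\alpha)$ with $T^{n_\alpha}x\to x$ and $\ell(n_\alpha-1)\to0$. Passing to a subnet, we may assume that $a_{n_\alpha}\to a$. Then $a\in K_0$, and \eqref{EQDIST} gives $\ell(n_\alpha)\leq\rho(a,a_{n_\alpha})\to0$. Hence $\ell(1)=0$, and $\ell$ vanishes identically.

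So $a_0\in K_m$ for every $m$, which gives $X\times\{a_0\}\subset C$. Since $T$ has dense range and $Z'$ is minimal, the invariance of $C$ yields $C=X\times Z'$. \qed

\subsection{Proof of Theorem \ref{THMPD}, and consequences}
By Corollary \ref{CORJOIN}, it is enough to show that a locally point-distal sequence $\omega$ preserves $HC(T)$. Let $x\in HC(T)$ and let $U\supset D_\veps V$, with $V$ open and nonempty. Take $(Z,S)$, $z$, $O$ and $c$ as in the definition. By Theorem \ref{THMDISJ}, there is $n$ with $S^nz\in O$ and $cT^nx\in V$. Then $\omega_nT^nx\in D_\veps V\subset U$. \qed\medskip

The recurrent points of $\Omega_\lambda$ are limit points of $(\sigma^n\lambda)$. If these limit points form a distal system, each of them generates a minimal distal system, so Theorem \ref{THMPD} applies. This is the situation of \cite{LRY}. For a sequence taking finitely many values it occurs only in the eventually periodic case, since an infinite subshift on a finite alphabet is never distal. The following corollary has no such limitation.

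\begin{corollary}
Let $(Z,S)$ be point-distal, let $z\in Z$, and let $f:Z\to\TT$ have at least one point of continuity. Then $\lambda_n=f(S^nz)$ satisfies the conditions of Theorem \ref{THMMAIN}, and so does every element of $\Omega_\lambda$.
\end{corollary}

\begin{proof}
Given $\veps>0$, choose a nonempty open set $O$ and $c\in\TT$ with $|f-c|\leq\veps$ on $O$. If $\omega\in\Omega_\lambda$, there are integers $m_k$ with $\sigma^{m_k}\lambda\to\omega$ and $S^{m_k}z\to z'$ for some $z'$. Then $|\omega_n-c|\leq\veps$ whenever $S^nz'\in O$. So $\omega$ is locally point-distal.
\end{proof}

The Thue--Morse sequence of signs is of this form. So is $e^{2\pi ig(n)}$ for every generalized polynomial $g$, that is, every function built from real polynomials by sums, products and integer parts. Indeed, Bergelson and Leibman \cite[Theorem A]{BL} represent the fractional part of $g(n)$ by a piecewise polynomial function evaluated along an orbit of a minimal translation on a nilmanifold.

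\section{Rotated orbits and positive lower density}

A sequence of vectors is \emph{frequently dense} if it visits every nonempty open set along a set of positive lower density. The vector $x$ is frequently hypercyclic when its orbit is frequently dense. The following statement extends \cite[Theorem 1.2]{BC}. Its proof uses a compactness argument of the kind found in \cite[Section 4]{BC} and \cite{LRY}.

\begin{theorem}\label{THMFHC}
Let $T\in\LX$, let $x\in X$, and let $\Omega$ be a subshift all of whose elements preserve $HC(T)$. The following are equivalent.
\begin{itemize}
\item[(i)] $x$ is frequently hypercyclic.
\item[(ii)] $(\lambda_nT^nx)$ is frequently dense for every $\lambda\in\Omega$.
\item[(iii)] $(\lambda_nT^nx)$ is frequently dense for some $\lambda\in\Omega$.
\end{itemize}
\end{theorem}

\begin{proof}
Each of the three conditions implies that $x\in HC(T)$. Let $U$ be open and nonempty, and let $\Omega'$ be the union of $\Omega$ and the constant sequences. The open sets $\{(y,\omega);\ \omega_kT^ky\in U\}$, $k\in\NN$, cover the compact set $\{x\}\times\Omega'$. So there are $K\in\NN$ and an open neighbourhood $W$ of $x$ such that every $(y,\omega)\in W\times\Omega'$ satisfies $\omega_kT^ky\in U$ for some $k\leq K$.

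If $T^nx\in W$, take $(y,\omega)=(T^nx,\sigma^n\lambda)$. This gives $\lambda_{n+k}T^{n+k}x\in U$ for some $k\leq K$, so (i) implies (ii). If $\lambda_nT^nx\in W$, take $y=\lambda_nT^nx$ and let $\omega$ be the constant $\overline{\lambda_n}$. This gives $T^{n+k}x\in U$ for some $k\leq K$, so (iii) implies (i). In both cases the lower density is divided by at most $K+1$.
\end{proof}

This applies to the subshifts of Theorem \ref{THMPD}, for every operator. Frequently hypercyclic operators on Fr\'echet spaces are weakly mixing \cite[Chapter 9]{GP}. On these spaces the conclusion therefore holds for every subshift with the thick covering property, by Theorem \ref{THMTHICK}.

\section{Particular classes of operators}

\subsection{Patterns and orbits}
The next two lemmas translate the covering properties into statements about orbits.

\begin{lemma}\label{LEMSUFF}
Let $T\in\LX$ and let $\Omega$ be a subshift. Suppose that, for each nonempty open $V\subset X$ and each finite $\Gamma\subset\TT$, there is a set $H$ such that $\Omega$ is $H$-covered and $\bigcap_{a\in A}T^{-a}(\overline{c_a}V)\neq\emptyset$ for all $H$-patterns $(A,c)$ with values in $\Gamma$. Then every element of $\Omega$ preserves $HC(T)$.
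\end{lemma}

\begin{proof}
Let $U\supset D_{2\veps}V$ and let $\Gamma$ be $\veps$-dense in $\TT$. Take an $H$-pattern which no element of $\Omega$ $\veps$-avoids, and round its values to $\Gamma$. No element of $\Omega$ $2\veps$-avoids the resulting pattern $(A,c)$. Choose $y$ with $c_aT^ay\in V$ for all $a\in A$. Every $\omega\in\Omega$ then satisfies $\omega_aT^ay\in U$ for some $a\in A$. So $y$ is not in the projection of $J(\Omega,U)$, and we conclude by Corollary \ref{CORJOIN}.
\end{proof}

\begin{lemma}\label{LEMNEC}
Let $V\subset X$ be open and nonempty, with $N(\TT V,\TT V)\subset H\cup\{0\}$. If $\Omega$ is not $H$-covered, then for every $y\in X$ there is $\omega\in\Omega$ such that $\{\omega_nT^ny;\ n\geq0\}$ is not dense.
\end{lemma}

\begin{proof}
There is $\veps>0$ such that every $H$-pattern is $\veps$-avoided by an element of $\Omega$. Choose $U\subset V$ as in Lemma \ref{LEMPAT}. The compact sets $\{\omega\in\Omega;\ \omega_nT^ny\notin U\text{ for }n\leq M\}$ are then nonempty and decrease with $M$, so they have a common point.
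\end{proof}

If $v\in HC(T)$, then $T^jv\notin\TT v$ for $j\geq1$. By compactness of $\TT$, for each $L$ every small enough neighbourhood $V$ of $v$ satisfies
\begin{equation}\label{EQSEP}
N(\TT V,\TT V)\cap[1,L]=\emptyset.
\end{equation}
Lemma \ref{LEMNEC} thus gives a necessary condition which applies to every operator.

\begin{proposition}\label{PROPNEC}
Suppose that $\Omega$ does not have the separated covering property. Then, for every $T\in\LX$ and every $x\in HC(T)$, there is $\omega\in\Omega$ such that $\{\omega_nT^nx;\ n\geq0\}$ is not dense.
\end{proposition}

\subsection{Proof of Theorem \ref{THMSEP}}
Let $\|\cdot\|$ be a rotation-invariant F-norm defining the topology of $X$. The Frequent Hypercyclicity Criterion \cite[Chapter 9]{GP} provides a dense set $X_0$ in the separable space $X$ and a map $R:X_0\to X_0$ such that, for $y\in X_0$, we have $TRy=y$ and the series $\sum T^ny$ and $\sum R^ny$ converge unconditionally.

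Assume that $\Omega_\lambda$ has the separated covering property. Let $V$ and $\Gamma$ be as in Lemma \ref{LEMSUFF}, let $y\in X_0\cap V$ and let $\delta>0$. Choose $L$ such that every finite subsum of either series with indices greater than $L$ has F-norm less than $\delta$. For an $(L,\infty)$-pattern $(A,c)$ with values in $\Gamma$, put $z=\sum_{a\in A}\overline{c_a}R^ay$. For $b\in A$ we have
$$c_bT^bz-y=\sum_{a<b}c_b\overline{c_a}\,T^{b-a}y+\sum_{a>b}c_b\overline{c_a}\,R^{a-b}y.$$
Grouping the terms according to the value of $c_a$, we get $\|c_bT^bz-y\|\leq2|\Gamma|\delta$. So $c_bT^bz\in V$ if $\delta$ is small, and Lemma \ref{LEMSUFF} applies.

Conversely, assume that $\Omega_\lambda$ is not $(L,\infty)$-covered. There is $\veps>0$ such that each $(L,\infty)$-pattern is $2\veps$-avoided by an element of $\Omega_\lambda$, and hence $\veps$-avoided by some $\sigma^n\lambda$. Applying this to translates of the pattern shows that $n$ can be taken arbitrarily large.

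Let $v\in HC(T)$ and let $U$ be a neighbourhood of $v$ satisfying \eqref{EQSEP} and the conclusion of Lemma \ref{LEMPAT}. Choose $\delta>0$ such that $0$ and all points outside $U$ are at distance at least $2\delta$ from $v$. Let $(y_k)_{k\geq1}$ be a dense sequence in $X_0$. Put $y_{k,j}=T^jy_k$ for $j\geq0$ and $y_{k,j}=R^{-j}y_k$ for $j<0$, so that $Ty_{k,j}=y_{k,j+1}$. Choose $M_k$ with $\|y_{k,j}\|<2^{-k}\delta$ for $|j|>M_k$.

Lemma \ref{LEMPAT}, applied to $y_{k,-M_k}$ with $M=2M_k$, gives arbitrarily large integers $m_k$ such that
$$\lambda_{m_k+j}\,y_{k,j}\notin U\qquad(|j|\leq M_k).$$
We choose them successively so that the intervals $[m_k-M_k,m_k+M_k]$ are disjoint and contained in $[1,\infty)$, and so that $\sum_{l<k}\|y_{l,m_k-m_l}\|<2^{-k}$. Set $x=\sum_ky_{k,-m_k}$. Then
$$T^nx=\sum_ky_{k,n-m_k}\qquad\text{and}\qquad\|T^{m_k}x-y_k\|\leq2^{-k}(1+\delta),$$
so $x$ is hypercyclic. For a given $n$, at most one index $k$ satisfies $|n-m_k|\leq M_k$, and the other terms have a sum of F-norm at most $\delta$. Thus $\lambda_nT^nx$ is within $\delta$ of $0$ or of a point outside $U$. It follows that $\|\lambda_nT^nx-v\|\geq\delta$ for all $n$. \qed

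\subsection{Proof of Theorem \ref{THMTHICK}}
We use a classical fact due to Furstenberg \cite{F}; see \cite{GP10} for general topological spaces. A continuous map is weakly mixing if and only if $N(U,V)$ is thick for all nonempty open $U,V$, and in that case every finite intersection of these sets is thick.

\begin{lemma}\label{LEMWM}
Let $S$ be a weakly mixing map, let $\Gamma\subset\TT$ be finite, and let $V_\gamma$, $\gamma\in\Gamma$, be nonempty open sets. There is a thick set $H$ such that $V_P:=\bigcap_{a\in A}S^{-a}V_{c_a}$ is nonempty for every $H$-pattern $P=(A,c)$ with values in $\Gamma$.
\end{lemma}

\begin{proof}
Since $S$ has dense range, we need only consider patterns with $\min A=0$. We construct finite sets $\emptyset=H_0\subset H_1\subset\cdots$ of positive integers. Let $\mathcal P_k$ be the finite set of $H_k$-patterns with $\min A=0$ and values in $\Gamma$. We require that $V_P\neq\emptyset$ for $P\in\mathcal P_k$, which is true for $k=0$.

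Given $H_{k-1}$, choose an interval $I=[m,m+k]$ contained in $N(V_P,V_Q)$ for all $P,Q\in\mathcal P_{k-1}$, with $m$ larger than $k$ and than every element of $H_{k-1}$. Put $H_k=H_{k-1}\cup I$, and let $(A,c)\in\mathcal P_k$. The differences within $A\setminus I$ and those within $A\cap I$ are smaller than $m$, so the positive ones belong to $H_{k-1}$. If $A\cap I=\emptyset$, then $(A,c)\in\mathcal P_{k-1}$. Otherwise let $n=\min(A\cap I)$. Then $V_{(A,c)}=V_P\cap S^{-n}V_Q$ for some $P,Q\in\mathcal P_{k-1}$, and this set is nonempty because $n\in I$. Finally take $H=\bigcup_kH_k$.
\end{proof}

Lemma \ref{LEMWM} with $V_\gamma=\overline\gamma V$ and Lemma \ref{LEMSUFF} show that (i) implies (ii). Hypercyclic weighted shifts are weakly mixing \cite{Sa}, so (ii) implies (iii). If $\Omega$ is not $H$-covered for some thick $H$, then \eqref{EQRET} and Lemma \ref{LEMNEC} show that (iii) fails for $B_H$.

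Suppose in addition that $\Omega$ is minimal, and let $\lambda\in\Omega$. There is $\veps>0$ such that each $H$-pattern is $2\veps$-avoided by some element of $\Omega$, and hence $\veps$-avoided by all elements of a nonempty open subset of $\Omega$. The orbit of $\lambda$ visits this open set with bounded gaps, so $d$ is unbounded on the visiting times. By Lemma \ref{LEMSHIFT}, $\lambda$ does not preserve $HC(B_H)$.

Finally, let $x\in HC(T)$ and suppose that $T$ is not weakly mixing, so that some $N(U_1,U_2)$ is not thick. Choose $m\in N(U_1,U_2)$ and a nonempty open set $U\subset U_1\cap T^{-m}U_2$ with $U\cap(-U)=\emptyset$. Since $m+N(U,U)\subset N(U_1,U_2)$, the set $N(U,U)$ is not thick. Put $\lambda_n=-1$ if $T^nx\in U$ and $\lambda_n=1$ otherwise. Then $\lambda_nT^nx\notin U$ for all $n$. On the other hand, every thick set $H$ contains some $h\geq1$ outside $N(U,U)$, and every $\omega\in\Omega_\lambda$ satisfies $\omega_0=1$ or $\omega_h=1$. So $\Omega_\lambda$ has the thick covering property. \qed

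\subsection{Examples}

\begin{example}\label{EXENT}
A subshift $\Omega$ of zero topological entropy has the separated covering property. Indeed, fix $\veps$ and $L$, and cover $\TT$ by $q\geq2$ open discs of radius $\veps$ centred on $\TT$. There is a set of $e^{o(r)}$ sequences which approximates every element of $\Omega$ within $\veps$ on $[0,r(L+1))$. For $a=0,L+1,\dots,(r-1)(L+1)$ in turn, choose a centre $c_a$ such that $|\omega_a-c_a|<\veps$ for a proportion at least $1/q$ of the remaining sequences $\omega$, and discard these. For large $r$ we have $e^{o(r)}(1-1/q)^r<1$, so no sequence remains. No element of $\Omega$ $2\veps$-avoids the resulting pattern.
\end{example}

\begin{example}
The sequences $(e^{2\pi i2^n\theta})_n$, $\theta\in\RR$, form a subshift. Any $(1,\infty)$-pattern is $1$-avoided by one of them: for each $a\in A$, choose the binary digits of $\theta$ of ranks $a+1$ and $a+2$ suitably. By Proposition \ref{PROPNEC}, every hypercyclic vector of every operator is destroyed by some $\theta$. For twice the backward shift on $\ell^2$ this is a case of \cite[Proposition 4.1]{BC}. Moreover, almost every $\theta$ has a dense orbit under doubling. By Theorem \ref{THMSEP}, such a $\theta$ fails for every operator satisfying the Frequent Hypercyclicity Criterion.
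\end{example}

\begin{example}\label{EXWM}
A weakly mixing subshift $\Omega$ with more than one point does not have the thick covering property. Indeed, $\omega_0$ takes two values $\alpha\neq\beta$ on $\Omega$. Put $\veps=|\alpha-\beta|/4$ and apply Lemma \ref{LEMWM} to the sets $V_\gamma=\{\omega\in\Omega;\ |\omega_0-\gamma|<\veps\}$, $\gamma\in\{\alpha,\beta\}$. Every $c\in\TT$ is at distance at least $2\veps$ from $\alpha$ or from $\beta$, so every $H$-pattern is $\veps$-avoided in $\Omega$.

The Chacon subshift, written with signs, is minimal, weakly mixing and of zero entropy. Each of its elements therefore preserves the hypercyclic vectors of every operator covered by Theorem \ref{THMSEP}, but not those of a certain weighted shift. In particular, the point-distal systems of Theorem \ref{THMPD} cannot be replaced by minimal systems of zero entropy.
\end{example}

Hypercyclic operators which are not weakly mixing exist \cite{DR,BM07}. By the last assertion of Theorem \ref{THMTHICK}, the thick covering property is thus strictly weaker than the preservation of all hypercyclic vectors of all operators. By Examples \ref{EXENT} and \ref{EXWM}, the separated covering property is strictly weaker again.

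\section{Minimal subshifts and a generic statement}

Example \ref{EXWM} shows that a minimal subshift may contain sequences which destroy a given hypercyclic vector. We now show that such sequences are always exceptional. Generic results in $\TT^\NN$ and for certain one-parameter families of phases were obtained in \cite[Section 5]{BC}.

\begin{theorem}
Let $X$ be metrizable, let $T\in\LX$, let $x\in HC(T)$ and let $\Omega$ be a minimal subshift. Then $\{\omega_nT^nx;\ n\geq0\}$ is dense for all $\omega$ in a residual subset of $\Omega$.
\end{theorem}

We use two known results. First, $p(T)x$ is hypercyclic for every nonzero polynomial $p$ \cite{W}. The second is the Borsuk--Ulam theorem in Dold's form \cite{D}: if a nontrivial finite group acts freely on the spheres $S^a$ and $S^b$, and there is a continuous equivariant map $S^a\to S^b$, then $a\leq b$. We apply it to a finite colouring, in the spirit of Lov\'asz's proof of Kneser's conjecture.

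\begin{proof}
The space $X$ has a countable base. So it is enough to fix a nonempty open set $U$ and to show that the closed set $\{\omega;\ (x,\omega)\in J\}$ has empty interior in $\Omega$, where $J=J(\Omega,U)$ is given by \eqref{EQJ}. Suppose that it contains a nonempty open set $O$.

By minimality, there is $r$ such that every point of $\Omega$ enters $O$ within $r$ steps. Also $\sigma\Omega=\Omega$, so there are $\omega^0,\omega^1,\ldots\in\Omega$ with $\sigma\omega^{n+1}=\omega^n$. For each $n$, choose $j\leq r$ with $\sigma^j\omega^n\in O$. Then $(x,\sigma^j\omega^n)\in J$, and by invariance $(T^nx,\sigma^j\omega^0)\in J$. The closed sets
$$F_j=\{y\in X;\ (y,\sigma^j\omega^0)\in J\},\qquad0\leq j\leq r,$$
therefore cover the orbit of $x$, and hence cover $X$. Choose a continuous map $f=(f_0,\dots,f_r):X\to\RR^{r+1}$ with $f_j^{-1}(0)=F_j$.

Let $U\supset D_\veps V$, with $V$ open and nonempty. Take a prime $q$ so large that the group $\Gamma$ of $q$-th roots of unity is $\veps$-dense in $\TT$. Let $\Sigma\cong S^{2k-1}$ be the Euclidean unit sphere in the space of complex polynomials of degree less than $k$, where $2k>(q-1)(r+1)$. For $p\in\Sigma$, put
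$$\Psi(p)=\Big(f\big(\gamma p(T)x\big)-\frac1q\sum_{\gamma'\in\Gamma}f\big(\gamma'p(T)x\big)\Big)_{\gamma\in\Gamma}.$$
This is a continuous map into a real vector space of dimension $(q-1)(r+1)$. It is equivariant when $\Gamma$ acts on that space by permuting the coordinates. Since $q$ is prime, this action is free outside the origin. By Dold's theorem, $\Psi$ vanishes at some $p\in\Sigma$.

The vector $y=p(T)x$ is hypercyclic, and $f$ is constant on $\Gamma y$. Choose $j$ with $y\in F_j$ and put $\omega=\sigma^j\omega^0$. Then $\Gamma y\subset F_j$, that is, $\gamma\omega_nT^ny\notin U$ for all $\gamma\in\Gamma$ and all $n$. But we can choose $n$ with $T^ny\in V$, and then $\gamma\in\Gamma$ with $\gamma\omega_n\in D_\veps$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} S. I. Ansari, \emph{Hypercyclic and cyclic vectors}, J. Funct. Anal. 128 (1995), 374--383.

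\bibitem{BC} F. Bayart and G. Costakis, \emph{Hypercyclic operators and rotated orbits with polynomial phases}, J. London Math. Soc. (2) 89 (2014), 663--679. Numbering as in arXiv:1304.0176.

\bibitem{BM07} F. Bayart and \'E. Matheron, \emph{Hypercyclic operators failing the hypercyclicity criterion on classical Banach spaces}, J. Funct. Anal. 250 (2007), 426--441.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators}, Cambridge University Press, 2009.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Distribution of values of bounded generalized polynomials}, Acta Math. 198 (2007), 155--230.

\bibitem{BP} J. B\`es and A. Peris, \emph{Hereditarily hypercyclic operators}, J. Funct. Anal. 167 (1999), 94--112.

\bibitem{DR} M. De la Rosa and C. Read, \emph{A hypercyclic operator whose direct sum $T\oplus T$ is not hypercyclic}, J. Operator Theory 61 (2009), 369--380.

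\bibitem{D} A. Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. 19 (1983), 65--69.

\bibitem{E} R. Ellis, \emph{The Veech structure theorem}, Trans. Amer. Math. Soc. 186 (1973), 203--218.

\bibitem{F} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.

\bibitem{GTWZ} E. Glasner, T. Tsankov, B. Weiss and A. Zucker, \emph{Bernoulli disjointness}, Duke Math. J. 170 (2021), 615--651.

\bibitem{GP10} K.-G. Grosse-Erdmann and A. Peris, \emph{Weakly mixing operators on topological vector spaces}, RACSAM 104 (2010), 413--426.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear chaos}, Springer, 2011.

\bibitem{HY} W. Huang and X. Ye, \emph{Generic eigenvalues, generic factors and weak disjointness}, Contemp. Math. 567 (2012), 119--142.

\bibitem{K} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

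\bibitem{LM} F. Le\'on-Saavedra and V. M\"uller, \emph{Rotations of hypercyclic and supercyclic operators}, Integral Equations Operator Theory 50 (2004), 385--391.

\bibitem{LLR} J. Li, Q. Liao and Y. Ruan, \emph{Weak disjointness of hypercyclic operators}, arXiv:2512.08519.

\bibitem{LRY} J. Li, Y. Ruan and Y. Yang, \emph{Weighted orbits of hypercyclic vectors on F-spaces}, arXiv:2611.04629.

\bibitem{LRY2} J. Li, Y. Ruan and Y. Yang, \emph{Weighted recurrence for linear operators}, arXiv:2612.05347.

\bibitem{Sa} H. N. Salas, \emph{Hypercyclic weighted shifts}, Trans. Amer. Math. Soc. 347 (1995), 993--1004.

\bibitem{S} S. Shkarin, \emph{Universal elements for non-linear operators and their applications}, J. Math. Anal. Appl. 348 (2008), 193--210.

\bibitem{V} W. A. Veech, \emph{Point-distal flows}, Amer. J. Math. 92 (1970), 205--242.

\bibitem{W} J. Wengenroth, \emph{Hypercyclic operators on non-locally convex spaces}, Proc. Amer. Math. Soc. 131 (2003), 1759--1761.

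\end{thebibliography}

\end{document}
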